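\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Degree bounds and the isomorphism problem]{Degree bounds and the isomorphism problem of projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

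\begin{abstract}
Yasuda proved that isomorphism is decidable for one-dimensional projective schemes, for smooth projective varieties whose canonical or anti-canonical sheaf is big, and for K3 surfaces with finitely many automorphisms. We give a short proof of this theorem. In each case we bound one intersection number. A classical argument with cones turns this bound into a bound for the degrees of polynomials defining an isomorphism, and the method of undetermined coefficients then decides the problem. No Hilbert scheme is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem of deciding, from defining equations over $\overline{\QQ}$, whether two projective schemes $X$ and $Y$ are isomorphic. The question of its decidability goes back to Totaro; see \cite{Poo}. An algorithm for smooth curves of genus different from one appears in \cite[Lem.~5.1]{BGGP}, and Totaro's algorithm for varieties of general type is explained in \cite[Rem.~12.3]{Poo}.

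Our aim is to give a simpler proof of the main result of Yasuda \cite[Thms.~7.3, 8.1 and 11.3]{Yas}. We show that the problem is decidable when $Y$ is one of the following:
\begin{enumerate}
\item A one-dimensional projective scheme, possibly reducible or non-reduced (Theorem~\ref{thm:curves}).
\item A smooth irreducible projective variety such that $\omega_Y$ or $\omega_Y^{-1}$ is big (Theorem~\ref{thm:big}).
\item A K3 surface such that $\Aut(Y)$ is finite (Theorem~\ref{thm:K3}).
\end{enumerate}
The other scheme $X$ may be any projective scheme.

The proof in \cite{Yas} lists the possible Hilbert polynomials of the graph of an isomorphism. For each of them, it computes the Hilbert scheme of $X\times Y$, its universal family, and the locus where both projections are isomorphisms. In case (1), the list comes from the irreducible components and a Riemann--Roch formula with multiplicities. In case (2), it comes from the Kodaira vanishing and an ampleness test, which rests on an effective Matsusaka theorem and on computing intersection numbers in singular cohomology. In case (3), it comes from the lattice isomorphisms that match the two nef cones.

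We use none of these steps. Let $\cL$ and $\cM$ be the given very ample sheaves on $X$ and $Y$, and let $d$ be the dimension. To an isomorphism $f\colon X\to Y$ we attach the single number $\deg f=\cL^{d-1}\cdot f^*\cM$. The key point is that $\cL^{\otimes n}\otimes f^*\cM^{-1}$ is globally generated as soon as $n\ge\deg f$. Its sections clear the denominators of $f$, so that a bound for $\deg f$ leaves only finitely many unknown coefficients. In the three cases, the bounds are
\[
\deg f=\deg Y,\qquad
\deg f\le q\,(\cL^{d-1}\cdot\omega_X),\qquad
\deg f\le\deg X\cdot\max_i\deg C_i.
\]
Here $q$ is an integer such that $\omega_Y^{\otimes q}\otimes\cM^{-1}$ is effective, and the $C_i$ are curves on $Y$ spanning a cone that contains the ample cone.

Several ingredients come from earlier work. The cone argument in Lemma~\ref{lem:gg} is the one in Mumford's \cite[proof of Thm.~1]{Mum}, with multiplicities added; see also \cite[\S6]{BHSS} for smooth divisors. Truong \cite{Tru} used undetermined coefficients to decide bounded birationality and isomorphism problems for irreducible varieties. The integer $q$ already appears in \cite[\S8]{Yas}. For K3 surfaces we retain the two outside results used in \cite[Prop.~11.1]{Yas}, stated below as Theorem~\ref{thm:K3 facts}, and our search for the curves $C_i$ is a variant of the search made there.

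Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:bounded} reduces the isomorphism problem to bounding $\deg f$. Sections~\ref{sec:curves}, \ref{sec:big} and~\ref{sec:K3} establish the three bounds.

\section{Preliminaries}\label{sec:prelim}

The base field is $k=\overline{\QQ}$. The schemes $X\subset\PP^r$ and $Y\subset\PP^s$ are given by finitely many forms in $x_0,\dots,x_r$ and $y_0,\dots,y_s$ respectively. We write $I_X$ and $I_Y$ for their saturated ideals and put $\cL:=\cO_X(1)$ and $\cM:=\cO_Y(1)$. Tensor powers are written $\cL^{\otimes n}$, while expressions such as $\cL^{d-1}\cdot\cN$ denote intersection numbers. On a one-dimensional scheme, this last number is the degree $\chi(\cN)-\chi(\cO_X)$ of $\cN$.

We use the standard algorithms based on Gr\"obner bases \cite{Eis,Vas}. They compute saturations, free resolutions and Hilbert polynomials, and test whether an ideal is prime. They also compute tensor products, duals and global sections of coherent sheaves, and the canonical sheaf of a smooth variety. Since we can compare dimensions and recognize a reduced point, we assume from now on that
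\[
\dim X=\dim Y=d\ge1.
\]

Compute a finite graded free resolution of $I_X$, and let $n_X$ be a non-negative integer bounding the degrees of the basis elements of all its terms. Then
\begin{equation}\label{eq:lift}
k[x_0,\dots,x_r]_n\to\HH^0(X,\cL^{\otimes n})\quad\text{is surjective for }n\ge n_X.
\end{equation}
Indeed, the twisted ideal sheaf $\cI_X(n)$ has a finite resolution by sums of sheaves $\cO_{\PP^r}(j)$ with $j\ge0$. These have no higher cohomology, so $\HH^1(\PP^r,\cI_X(n))=0$. We define $n_Y$ in the same way.

Finally, we recall the classical consequence of the elimination of quantifiers.

\begin{thm}[Tarski; see {\cite[Chs.~1 and 2]{BPR}}]\label{thm:Tarski}
We can decide the truth of any sentence built from polynomial equations over $k$ by Boolean operations and quantifiers ranging over $k$. The same holds for polynomial inequalities over $\QQ$ and quantifiers ranging over $\RR$.
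\end{thm}

\section{Isomorphisms of bounded degree}\label{sec:bounded}

\begin{defn}
The \emph{degree} of an isomorphism $f\colon X\to Y$ is $\deg f:=\cL^{d-1}\cdot f^*\cM$.
\end{defn}

In this section, we show that a bound for this number is all that we need.

\begin{lem}\label{lem:gg}
Suppose that $X$ is either one-dimensional, or smooth and irreducible. Let $\cN$ be a very ample invertible sheaf on $X$. Then $\cL^{\otimes n}\otimes\cN^{-1}$ is globally generated for every $n\ge\cL^{d-1}\cdot\cN$.
\end{lem}

\begin{proof}
Fix a closed point $p\in X$. Choose a section $\sigma$ of $\cN$ that vanishes neither at $p$ nor at any associated point of $X$. Its zero scheme $Z$ is an effective Cartier divisor. Being either finite or a divisor on a smooth variety, $Z$ has pure dimension $d-1$ and has no embedded points. Let $Z_i$ be its reduced irreducible components, and let $m_i$ be the length of $\cO_Z$ at the generic point of $Z_i$. Then
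\[
\sum_i m_i\deg Z_i=\cL^{d-1}\cdot\cN\le n.
\]

The cone over $Z_i$ with vertex $p$ has dimension $d$, so there is a linear projection $\pi\colon\PP^r\dashrightarrow\PP^d$ whose center misses this cone. The image $\pi(Z_i)$ is a hypersurface of degree at most $\deg Z_i$. It does not contain $\pi(p)$, because no line joining $p$ to $Z_i$ meets the center. Pulling back its equation, we get a form $h_i$ of degree at most $\deg Z_i$ that vanishes on $Z_i$ but not at $p$.

In an Artinian local ring of length $m$, the $m$-th power of the maximal ideal is zero. Hence $\prod_i h_i^{m_i}$ is zero in the local rings of $Z$ at its generic points, and therefore on the scheme $Z$. Multiplying by a power of a linear form, we obtain a form $h$ of degree $n$ that vanishes on $Z$ but not at $p$. Then $h/\sigma$ is a global section of $\cL^{\otimes n}\otimes\cN^{-1}$ that does not vanish at $p$.
\end{proof}

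\begin{prop}\label{prop:bounded}
Let $Y$ be either one-dimensional, or smooth and irreducible. Suppose that we are given a positive integer $\delta$ such that every isomorphism $X\to Y$ has degree at most $\delta$. Then we can decide whether $X\cong Y$.
\end{prop}

\begin{proof}
Put
\[
n:=\max\{\delta,\ \delta^{d-1}\deg X,\ n_X,\ n_Y\}.
\]
Consider a $(d+1)\times(s+1)$ matrix $F=(F_{aj})$ of forms of degree $n$ in the $x_i$, and a $(d+1)\times(r+1)$ matrix $G=(G_{bi})$ of forms of degree $n$ in the $y_j$, all with unknown coefficients. Denote their rows by $F_a$ and $G_b$. We impose the following four conditions, together with the four obtained by exchanging $(X,x,F)$ and $(Y,y,G)$:
\begin{enumerate}
\item The entries of $F$ have no common zero on $X$.
\item The $2\times2$ minors of $F$ lie in $I_X$.
\item $h(F_a)\in I_X$ for all $a$ and all the given equations $h$ of $Y$.
\item $x_iG_{bj}(F_a)-x_jG_{bi}(F_a)\in I_X$ for all $a,b$ and all $0\le i,j\le r$.
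\end{enumerate}
For a form of fixed degree, membership in $I_X$ is a computable linear condition on its coefficients. Thus (2)--(4) are explicit polynomial equations in the unknowns, and (1) is expressed by quantifying over the coordinates of a point. By Theorem~\ref{thm:Tarski}, we can decide whether a solution $(F,G)$ exists. We claim that one exists if and only if $X\cong Y$.

Let $(F,G)$ be a solution. Each row $F_a$ defines a morphism to $\PP^s$ on the open subscheme of $X$ where it does not vanish. These open subschemes cover $X$ by (1). The morphisms agree on overlaps by (2) and factor through $Y$ by (3). So $F$ defines a morphism $f\colon X\to Y$, and likewise $G$ defines a morphism $g\colon Y\to X$. The composite $g\circ f$ is locally given by the tuples $G_b(F_a)$, so it is the identity by (4). By symmetry, $f\circ g$ is the identity too.

Conversely, suppose that there is an isomorphism, and use it to identify $X$ with $Y$. Then $\cL$ and $\cM$ are very ample sheaves on one scheme, with $\cL^{d-1}\cdot\cM\le\delta$. By Lemma~\ref{lem:gg}, the sheaf $\cL^{\otimes\delta}\otimes\cM^{-1}$ is globally generated. Intersecting it with $\cL^i\cdot\cM^{d-1-i}$ gives
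\[
\cL^i\cdot\cM^{d-i}\le\delta\,(\cL^{i+1}\cdot\cM^{d-1-i})\qquad(1\le i\le d-1),
\]
and hence $\cL\cdot\cM^{d-1}\le\delta^{d-1}\deg X\le n$. The lemma, applied to both embeddings, now shows that $\cL^{\otimes n}\otimes\cM^{-1}$ and $\cM^{\otimes n}\otimes\cL^{-1}$ are globally generated. As the dimension is $d$, they are generated by $d+1$ general sections, say $t_0,\dots,t_d$ and $u_0,\dots,u_d$ respectively. By \eqref{eq:lift}, there are forms $F_{aj}$ and $G_{bi}$ of degree $n$ such that, as sections on $X=Y$,
\[
F_{aj}(x)=t_ay_j,\qquad G_{bi}(y)=u_bx_i.
\]
Conditions (1) and (2) are clear. Conditions (3) and (4) follow from
\[
h(F_a)=t_a^{\deg h}\,h(y)=0,\qquad G_{bi}(F_a)=t_a^n\,G_{bi}(y)=t_a^nu_bx_i.
\]
The other four conditions hold by symmetry.
\end{proof}

\section{One-dimensional schemes}\label{sec:curves}

In dimension one, the degree of an isomorphism is known in advance. Multiple components, embedded points and isolated points are all allowed.

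\begin{thm}\label{thm:curves}
For a projective scheme $X$ and a one-dimensional projective scheme $Y$, we can decide whether $X\cong Y$.
\end{thm}

\begin{proof}
Every isomorphism $f\colon X\to Y$ satisfies $\deg f=\deg f^*\cM=\deg\cM=\deg Y$. Apply Proposition~\ref{prop:bounded} with $\delta=\deg Y$.
\end{proof}

\section{Varieties whose canonical or anti-canonical sheaf is big}\label{sec:big}

Here the bound comes from the fact that isomorphisms preserve canonical sheaves.

\begin{thm}\label{thm:big}
For a projective scheme $X$ and a smooth irreducible projective variety $Y$ such that $\omega_Y$ or $\omega_Y^{-1}$ is big, we can decide whether $X\cong Y$.
\end{thm}

\begin{proof}
If $\cN$ is a big invertible sheaf on $Y$, then $\cN^{\otimes l}\otimes\cM^{-1}$ has a nonzero section for some $l>0$ (Kodaira's lemma \cite[Prop.~2.2.6]{Laz}). Trying $q=1,-1,2,-2,\dots$ in turn, we therefore find an integer $q$ with
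\[
\HH^0(Y,\omega_Y^{\otimes q}\otimes\cM^{-1})\ne0.
\]
Let $c$ be the coefficient of $t^{d-1}$ in the Hilbert polynomial $\chi(\cL^{\otimes t})$ of $X$. If $f\colon X\to Y$ is an isomorphism, then $X$ is smooth and irreducible, and $\omega_X^{\otimes q}\otimes f^*\cM^{-1}$ has a nonzero section. Hence
\[
\deg f\le q\,(\cL^{d-1}\cdot\omega_X)=-2\,(d-1)!\,qc,
\]
where the equality follows from the Riemann--Roch theorem. Apply Proposition~\ref{prop:bounded} with any positive integer $\delta\ge-2\,(d-1)!\,qc$.
\end{proof}

\section{K3 surfaces}\label{sec:K3}

We write $\NS(Y)_{\RR}$ for the real N\'eron--Severi space of $Y$ and $\rho(Y)$ for its dimension. We need the following known results.

\begin{thm}\label{thm:K3 facts}
Let $Y$ be a K3 surface over $k$.
\begin{enumerate}
\item \textup{(Poonen--Testa--van Luijk \cite[\S8]{PTvL})} We can compute $\rho(Y)$ from equations of $Y$.
\item \textup{(Piatetski-Shapiro--Shafarevich, Kov\'acs; see \cite{Kov} and \cite[Thm.~2.11]{AHL})} If $\Aut(Y)$ is finite, then the convex cone in $\NS(Y)_{\RR}$ spanned by the effective divisors is spanned by finitely many integral curves.
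\end{enumerate}
\end{thm}

The references for (2) work over $\CC$. This makes no difference. Since $\HH^1(Y,\cO_Y)=\HH^0(Y,\cT_Y)=0$, the Picard scheme and the automorphism scheme of $Y$ are \'etale over $k$. So extending the base field to $\CC$ changes neither the Picard group, nor its effective classes, nor the automorphism group.

\begin{lem}\label{lem:curves}
For a K3 surface $Y$ with $\Aut(Y)$ finite, we can compute integral curves $C_1,\dots,C_m\subset Y$ such that every ample class is a linear combination of their classes with non-negative real coefficients.
\end{lem}

\begin{proof}
Running through homogeneous ideals, list the integral curves on $Y$ without repetition as $C_1,C_2,\dots$. The matrix $Q_m:=(C_i\cdot C_j)_{i,j\le m}$ can be read off from Hilbert polynomials: we have $C_i\cdot C_j=\chi(\cO_{C_i\cap C_j})$ for $i\ne j$, and $C_i^2=-2\chi(\cO_{C_i})$ by adjunction. Stop at the first $m$ satisfying the following conditions, in which inequalities are meant coordinatewise:
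\begin{enumerate}
\item $\rank Q_m=\rho(Y)$.
\item For every $v\in\RR^m$ with $Q_mv\ge0$, there is $a\in\RR^m$ with $a\ge0$ and $Q_ma=Q_mv$.
\end{enumerate}
Both are decidable, by Theorems~\ref{thm:K3 facts}(1) and~\ref{thm:Tarski}. As the intersection form is non-degenerate, (1) says that $C_1,\dots,C_m$ span the vector space $\NS(Y)_{\RR}$. Given this, (2) says that every class meeting these curves non-negatively lies in the cone that they span. So the output has the required property.

By Theorem~\ref{thm:K3 facts}(2), for large $m$ this cone is the whole effective cone. It is closed and contains the ample cone. Hence it has full dimension and contains every nef class, which gives (1) and (2). Thus the search stops.
\end{proof}

\begin{thm}\label{thm:K3}
For a projective scheme $X$ and a K3 surface $Y$ with $\Aut(Y)$ finite, we can decide whether $X\cong Y$.
\end{thm}

\begin{proof}
Compute $C_1,\dots,C_m$ as in Lemma~\ref{lem:curves}. If $f\colon X\to Y$ is an isomorphism, then $\cN:=f_*\cL$ is ample, so its class is $\sum_i a_iC_i$ with all $a_i\ge0$. Each $\cN\cdot C_i$ is a positive integer, whence
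\[
\sum_i a_i\le\sum_i a_i\,(\cN\cdot C_i)=\cN^2=\deg X.
\]
It follows that
\[
\deg f=\cN\cdot\cM=\sum_i a_i\deg C_i\le\deg X\cdot\max_i\deg C_i.
\]
Apply Proposition~\ref{prop:bounded} with $\delta$ equal to the right-hand side.
\end{proof}

\begin{thebibliography}{BGGP05}

\bibitem[AHL10]{AHL}
M.~Artebani, J.~Hausen, and A.~Laface.
On Cox rings of K3 surfaces.
\emph{Compos. Math.} 146 (2010), 964--998.

\bibitem[BGGP05]{BGGP}
M.~Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez, and B.~Poonen.
Finiteness results for modular curves of genus at least 2.
\emph{Amer. J. Math.} 127 (2005), 1325--1387.

\bibitem[BHSS98]{BHSS}
M.~C. Beltrametti, A.~Howard, M.~Schneider, and A.~J. Sommese.
Projections from subvarieties.
arXiv:math/9804048.

\bibitem[BPR06]{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}.
Second edition, Springer, 2006.

\bibitem[Eis95]{Eis}
D.~Eisenbud.
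\emph{Commutative Algebra with a View Toward Algebraic Geometry}.
Springer, 1995.

\bibitem[Kov94]{Kov}
S.~J. Kov\'acs.
The cone of curves of a K3 surface.
\emph{Math. Ann.} 300 (1994), 681--691.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld.
\emph{Positivity in Algebraic Geometry I}.
Springer, 2004.

\bibitem[Mum70]{Mum}
D.~Mumford.
Varieties defined by quadratic equations.
In \emph{Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem[Poo12]{Poo}
B.~Poonen.
Undecidable problems: a sampler.
arXiv:1204.0299.

\bibitem[PTvL15]{PTvL}
B.~Poonen, D.~Testa, and R.~van Luijk.
Computing N\'eron--Severi groups and cycle class groups.
\emph{Compos. Math.} 151 (2015), 713--734.

\bibitem[Tru18]{Tru}
T.~T. Truong.
Bounded birationality and isomorphism problems are computable.
arXiv:1801.00901.

\bibitem[Vas98]{Vas}
W.~V. Vasconcelos.
\emph{Computational Methods in Commutative Algebra and Algebraic Geometry}.
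Springer, 1998.

\bibitem[Yas21]{Yas}
T.~Yasuda.
The isomorphism problem of projective schemes and related algorithmic problems.
arXiv:2107.09277.

\end{thebibliography}

\end{document}
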